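\documentclass[twocolumn,prl,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Nuclear-spin scaling of the three-body parameter in ultracold atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive how the positions and widths of Efimov resonances depend on
the nuclear-spin state of bosonic alkali atoms in the Paschen-Back
limit, where Feshbach resonances are narrow. The short-range three-body
physics, including spin exchange and true three-body forces of any
strength, reduces to atom-molecule scattering lengths that are the same
in every sublevel. We express the three-body parameter through these
lengths, with coefficients that take a closed form for shallow trimers.
For an isolated molecular level the position of an Efimov resonance
scales as $1/N$ and its width as $N$, where $N=(I+1/2)^2-m_F^2$ and $I$
is the nuclear spin. Their product is nuclear-spin independent.
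\end{abstract}

\maketitle

Three identical bosons with a large scattering length $a$ support a
geometric series of Efimov trimers~\cite{Efimov}. For $a<0$ each trimer
produces a recombination resonance, and the loss coefficient is
proportional to
$a^4\sinh2\eta/\{\sin^2[s_0\ln(a/a_-)]+\sinh^2\eta\}$ with
$s_0=1.00624$~\cite{BH}. Universal theory fixes neither the position
$a_-$ nor the width $\eta$. Together they form the complex three-body
parameter $\tilde a=a_-e^{-i\eta/s_0}$. Near broad Feshbach resonances
$a_-$ is set mainly by the van der Waals length~\cite{Berninger,vdW}.
Near very narrow ones it is proportional to the resonance length
$R^*$~\cite{Petrov,GME,Schmidt}.

Gross \emph{et al.}~\cite{Gross10,Gross11} measured equal values of
$a_-$ and of $\eta$ in two sublevels of $^7$Li. They concluded that the
short-range physics does not depend on the nuclear spin, and attributed
this in part to the Paschen-Back decoupling of the spins. Multichannel
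calculations have since shown that the $^7$Li trimer is sensitive to
short distances~\cite{Yudkin24} and to three-body spin
exchange~\cite{Kraats}. The calculation of Ref.~\cite{Kraats} reproduces
the ground-state data. It is not converged for the second sublevel,
omits true three-body forces, and leaves the role of the nuclear spins
as an open question. In this Letter we answer that question analytically
in the Paschen-Back limit, for any nuclear spin and any true three-body
force. The result is an asymptotic expansion, derived by the power
counting of effective field theory. It requires a narrow resonance, so
it does not give quantitative values for the two wide resonances of
Ref.~\cite{Gross10}. We return to them at the end.

Atoms of mass $m$, with electron spins $\mathbf s_k$ and nuclear spins
$\mathbf i_k$, are described by
\begin{align}
H={}&T+V+xS_z+A\sum_k s_{kz}i_{kz}\nonumber\\
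&+\frac{\lambda A}{2}\sum_k(s_{k+}i_{k-}+s_{k-}i_{k+}).
\label{H}
\end{align}
Here $T$ is the kinetic energy, $A$ is the hyperfine constant and
$x>|A|(I+1/2)$ is the Zeeman energy. The nuclear Zeeman term has been
absorbed into $x$ using conservation of the total projection $F_z$. The
interaction $V$ contains the singlet and triplet potentials and an
arbitrary true three-body potential. We assume that it has range $r_0$,
is invariant under spatial rotations, conserves $S_z$ and does not act
on the nuclear spins. The parameter $\lambda$, physically equal to one,
counts powers of the flip-flop term. By the Paschen-Back limit we mean
$\lambda\to0$: this term is weak compared with the Zeeman energy and the
molecular energy scales. The longitudinal hyperfine coupling is kept to
all orders.

The atoms are prepared in $|{\downarrow},\mu\rangle$, where $\mu$ is the
nuclear projection and $m_F=\mu-1/2$. At $\lambda=0$, let $\phi_j$ be an
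$s$-wave molecule with $S_z=0$ and nuclear projections $\mu+j$ and
$\mu-1-j$, where $0\le j\le I-1/2-|m_F|$. We consider the Feshbach
resonances produced by a level $\phi_0$. This level may be isolated. It
may also lie within $O(\lambda^2)$ of levels with $j>0$, as happens for
a nearly pure singlet state. In either case the resonant molecule is a
normalized state $\sum_jc_j\phi_j$ fixed by the two-body problem. We put
$p=|c_0|^2$, so that $p=1$ for an isolated level. We assume that $p>0$,
that the levels are nondegenerate at order $\lambda^2$, and that no
other threshold or two- or three-body resonance falls accidentally at
the collision energy.

Near the pole, the scattering length at relative wave number $k$ is
\begin{equation}
a(k)=a_{\rm bg}+\frac{1}{R^*(k^2-k_B^2)},
\label{ak}
\end{equation}
where $k_B^2$ is proportional to the magnetic detuning. This defines the
two-body quantities $R^*$ and $a_{\rm bg}$. The latter includes the
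contribution of neighboring poles.

Our main result is that the $n$th Efimov resonance ($n=0,1,\dots$) has
the complex position
\begin{equation}
\tilde a_n=-\frac{1}{\alpha_n}
\left[R^*+C_na_{\rm ad}+D_na_{\rm bg}+O(\lambda r_0)\right],
\label{main}
\end{equation}
where
\begin{align}
1/R^*&=\gamma Np\,[1+O(\lambda)],\label{R}\\
a_{\rm ad}&=\sum_j|c_j|^2b_j,\label{aad}
\end{align}
and $N=(I+1/2)^2-m_F^2$. The constant $\gamma\sim\lambda^2/r_0$ and the
complex lengths $b_j$ are the same in all sublevels. The $b_j$ contain
all the short-range three-body physics. The pure numbers $\alpha_n$ are
known: $1/\alpha_0=10.90$, and $1/\alpha_n\simeq12.90\,e^{n\pi/s_0}$ at
large $n$~\cite{GME,Schmidt}. The pure numbers $C_n$ and $D_n$ are given
in Eq.~(\ref{CD}). At large $n$ they tend to
\begin{equation}
C=\frac{4g\coth(\pi s_0)}{\sqrt3\,s_0}=3.267,\qquad D=2.467,
\label{C}
\end{equation}
with $g=4\pi/(3\sqrt3)-1$.

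The imaginary part of Eq.~(\ref{main}) gives, at leading order,
\begin{equation}
\eta=s_0C_n\,|{\rm Im}\,a_{\rm ad}|/R^*.
\label{eta}
\end{equation}
Off resonance the same length sets the atom-molecule loss coefficient
$K_{\rm ad}=6\pi\hbar|{\rm Im}\,a_{\rm ad}|/m$. Shallow trimers
therefore have $\eta=0.174\,mK_{\rm ad}/(\hbar R^*)$.

For an isolated level $a_{\rm ad}=b_0$, and $a_{\rm bg}$ is the triplet
scattering length up to $O(\lambda r_0)$. The complex length
$\tilde a_n+R^*/\alpha_n$ is then nuclear-spin independent, and so is
the product $\eta|a_-|$. One measurement, together with two-body data,
fixes the position and width in every other sublevel. The position and
width themselves are not independent of the nuclear spin. For $I=3/2$,
passing from $m_F=\pm1$ to $m_F=0$ multiplies $a_-$ by $3/4$ and $\eta$
by $4/3$.

If $\phi_0$ and $\phi_1$ mix, an $I=3/2$ atom has two resonances in
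$m_F=0$, with weights $p$ and $1-p$. Let their Efimov widths be $\eta'$
and $\eta''$. The length $b_1$ enters both with the factor $4p(1-p)$ and
cancels in the difference, which leaves
\begin{equation}
\eta'-\eta''=\tfrac43(2p-1)\,\eta_{m_F=\pm1}.
\label{rule}
\end{equation}
The only input to this relation is the two-body number $p$.

We now derive these results, beginning with a symmetry of
Eq.~(\ref{H}). At $\lambda=0$ the Hamiltonian conserves $S_z$ and the
set of nuclear projections. Its spin term can be written as
\begin{equation}
(x+A\mu)S_z+A\sum_ks_{kz}(i_{kz}-\mu).
\label{shift}
\end{equation}
Within a sector the first term is a constant, and the second depends
only on the offsets $i_{kz}-\mu$. Sectors with the same $S_z$ and the
same offsets therefore have identical dynamics, whatever $\mu$ and $x$
are. This holds for any number of atoms and any $V$ of the assumed form.

For two atoms it follows that the wave function of $\phi_j$ does not
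depend on $\mu$. The flip-flop term maps the entrance spin state
$|{\downarrow},\mu;{\downarrow},\mu\rangle$ to
\begin{equation*}
\tfrac12\lambda A\sqrt N\,
\big(|{\uparrow},\mu-1;{\downarrow},\mu\rangle
+|{\downarrow},\mu;{\uparrow},\mu-1\rangle\big),
\end{equation*}
which lies in the sector $j=0$. The coupling to the molecule thus has
magnitude $W=\frac12\lambda|AJ|\sqrt{Np}$. Here $J$, assumed nonzero, is
the overlap of $\phi_0$ with the bracketed spin state times the
zero-energy triplet radial function of unit asymptotic slope. It does
not depend on $\mu$. Second-order perturbation theory gives the pole
term of Eq.~(\ref{ak}) with $1/R^*=(mW/\hbar^2)^2$, which is
Eq.~(\ref{R}). Within one sublevel the weights $p$ sum to one by
completeness. They can therefore be read off from the pole strengths.

For three atoms, let $b_j$ be the exact $\lambda=0$ scattering length of
$\phi_j$ with an atom $|{\downarrow},\mu\rangle$. It includes spin
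exchange, the true three-body force and relaxation to deeper molecules.
The collision takes place in the sector with $S_z=-1/2$ and offsets
$\{j,-1-j,0\}$. By Eq.~(\ref{shift}), $b_j$ does not depend on $\mu$ or
$x$. Different $j$ have different offsets, so the collision cannot
change $j$. Its diagonal element in the state $\sum_jc_j\phi_j$ is thus
Eq.~(\ref{aad}).

Other spin channels also lie close to threshold, and such channels can
affect Efimov states~\cite{Yudkin23}. We must show that they leave
Eq.~(\ref{aad}) unchanged at the order retained. At $\lambda=0$ all
states of ${\downarrow}$ atoms with the same $F_z$ are degenerate. The
flip-flop term shifts each atom by $-\lambda^2A^2N/[4(x+Am_F)]$. For
$x>|A|(I+1/2)$ this is a strictly convex function of $m_F$. All such
channels other than the entrance channel are therefore closed, by
energies of order $\lambda^2$. The other superpositions of the $\phi_j$
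are detuned by the same order. These energies define a length
$\ell\sim r_0/\lambda$, with $r_0\ll\ell\ll R^*$.

At momenta well below $1/r_0$ these states interact through point
vertices for atom-atom scattering, atom-molecule scattering and
conversion of a pair into a molecule. Flip-flops at short distances
correct the scattering lengths by $O(\lambda^2r_0)$. At momentum
$1/\ell$ a scattering vertex counts as $r_0/\ell\sim\lambda$, and a
conversion vertex as $(\ell/R^*)^{1/2}\sim\lambda^{1/2}$. The detuned
channels can therefore be eliminated perturbatively. A graph with $v$
scattering and $c$ conversion vertices generates local operators for the
entrance atoms and the resonant molecule. At momenta of order $1/R^*$
such an operator has a relative effect
\begin{equation}
\lambda^{\,v+c/2+d-5},
\label{count}
\end{equation}
where $d$ is its scaling dimension: $3/2$ per field, $1$ per gradient
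and $2$ per time derivative. Logarithms are ignored in all order
estimates. The terms kept in Eq.~(\ref{main}) are of relative order
$\lambda^2$, and the stated error is of relative order $\lambda^3$.

Operators with $d\le5$ only renormalize $k_B^2$, $R^*$ and the molecular
field, the last two by a factor $1+O(\lambda)$. Every graph has at least
two vertices, so $v+c/2\ge1$. For half-integer $d$ the number $c$ is
odd, so $v+c/2\ge3/2$. All operators with $d>6$ thus contribute at order
$\lambda^3$ or higher. The same holds for those generated at the scale
$r_0$, whose effect is at most $\lambda^{2(d-5)}$.

For three atoms this leaves two contact operators with $d=6$. The
atom-atom one is fixed by $a_{\rm bg}$. By Eq.~(\ref{count}), the
atom-molecule one can be corrected at order $\lambda^2$ only by the
graph with $v=0$ and $c=2$, the exchange of one atom. In that graph the
molecule splits into the outgoing atom and the exchanged atom. The
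outgoing atom is in $|{\downarrow},\mu\rangle$, so conservation of $F_z$
puts the exchanged atom in the same state. The graph therefore lies
entirely in the entrance channel, which we keep to all orders. No
correction to Eq.~(\ref{aad}) arises.

What remains is the zero-range two-channel model~\cite{Petrov,GME} with
two added contact terms. Let $f(k)$ be the zero-energy amplitude for a
pair at contact and a third atom of momentum $k$. Put $u=k^2f$,
$q=\sqrt3R^*k/2$, $\alpha=-R^*/a$ and $\epsilon=a_{\rm bg}/R^*$. The
pair is described by Eq.~(\ref{ak}) with $k^2\to-3k^2/4$. To first order
in $\epsilon$ the integral equation of Ref.~\cite{GME} becomes
\begin{equation}
\Big[\frac{\alpha}{q}+1+q+\epsilon(q^3+2\alpha q)-\hat K\Big]u=\sigma q,
\label{STM}
\end{equation}
where
\begin{equation*}
\hat Ku(q)=\frac{4}{\sqrt3\pi}\int_0^\infty\frac{dq'}{q'}
\ln\frac{q^2+qq'+q'^2}{q^2-qq'+q'^2}\,u(q').
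\end{equation*}
The source $\sigma$ represents the atom-molecule contact. At
$\epsilon=0$ the atom-molecule wave function is
\begin{equation}
\varphi(r)\propto\frac1\rho\int_0^\infty\frac{dq}{q}\,u(q)\sin q\rho,
\qquad\rho=\frac{2r}{\sqrt3R^*}.
\label{phi}
\end{equation}
Since $u\to\sigma$ at large $q$, its singular part is
$\pi\sigma/(2\rho)$. To first order in $a_{\rm ad}$, the condition
$\varphi\propto1-a_{\rm ad}/r$ then gives
\begin{equation}
\sigma=-\frac{4}{\sqrt3\pi}\frac{a_{\rm ad}}{R^*}\int_0^\infty u\,dq.
\label{sigma}
\end{equation}

For $\epsilon=\sigma=0$ the Efimov resonances occur at the eigenvalues
$\alpha_n$. The real eigenfunctions $u_n$ behave as $q^2$ at small $q$
and as $q^{-2}$ at large $q$. The operator $\hat K$ is symmetric with
respect to $dq/q$ and commutes with dilations. Differentiating the
equation under a dilation and projecting on $u_n$ gives
$\alpha_n\int u_n^2\,dq/q^2=\int u_n^2\,dq$. The projection of
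Eq.~(\ref{STM}) on $u_n$ then reads, to first order,
\begin{equation*}
\frac{\delta\alpha}{\alpha_n}\!\int\! u_n^2\,dq
+\epsilon\!\int\!(q^2+2\alpha_n)u_n^2\,dq=\sigma\!\int\! u_n\,dq.
\end{equation*}
With $\tilde a_n=-R^*/(\alpha_n+\delta\alpha)$ this is Eq.~(\ref{main}),
where
\begin{equation}
C_n=\frac{4}{\sqrt3\pi}\frac{(\int u_n\,dq)^2}{\int u_n^2\,dq},\quad
D_n=2\alpha_n+\frac{\int q^2u_n^2\,dq}{\int u_n^2\,dq}.
\label{CD}
\end{equation}
All the integrals converge.

At large $n$ they are dominated by $q\sim1$, where $u_n$ tends to the
$\alpha=0$ solution $U$. The operator $1-\hat K$ multiplies $q^{-\nu}$,
for $|{\rm Re}\,\nu|<1$, by
\begin{equation*}
L(\nu)=1-\frac{8\sin(\pi\nu/6)}{\sqrt3\,\nu\cos(\pi\nu/2)},
\qquad L(0)=-g.
\end{equation*}
Gogolin, Mora and Egger~\cite{GME} showed that
$U=\int_{1/2}F(\nu)q^{-\nu}$, where $\int_h$ stands for
$\int d\nu/(2\pi i)$ along ${\rm Re}\,\nu=h$ and
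\begin{equation*}
F(\nu)=\frac{\pi}{\sin\pi(\nu-is_0)}\prod_{l\ge0}
\frac{\Gamma(\nu+z_l)\Gamma(2l+2-\nu)}{\Gamma(\nu+2l+1)\Gamma(1-\nu+z_l)}.
\end{equation*}
Here $\pm z_l$ are the zeros of $L$, with $z_0=is_0$. The function $F$
is real on the real axis and decays exponentially along vertical lines.
It is analytic for $0<{\rm Re}\,\nu<2$, has simple poles at $\pm is_0$,
and obeys $F(\nu+1)=-L(\nu)F(\nu)$.

Each factor of the product is inverted by $\nu\to1-\nu$, so that
\begin{equation}
F(\nu)F(1-\nu)=\frac{2\pi^2}{\cosh2\pi s_0-\cos2\pi\nu}.
\label{refl}
\end{equation}
Because $\int U\,dq=F(1)=gF(0)$, the case $\nu=0$ gives
$(\int U\,dq)^2=g\pi^2/\sinh^2\pi s_0$. Parseval's theorem on
${\rm Re}\,\nu=1/2$ gives $\int U^2dq=2\pi s_0/\sinh2\pi s_0$. These two
values yield $C$ in Eq.~(\ref{C}). Parseval's theorem on
${\rm Re}\,\nu=3/2$ and the recurrence yield
\begin{equation}
D=\frac{\sinh2\pi s_0}{2s_0}\int_{-\infty}^{\infty}
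\frac{|L(\frac12+it)|^2\,dt}{\cosh2\pi s_0+\cosh2\pi t}.
\label{D}
\end{equation}

A closed-channel trimer near threshold can make $a_{\rm ad}$ comparable
to $R^*$. For shallow Efimov states and $\epsilon=0$ this case can be
solved to all orders in $a_{\rm ad}$. Consider
\begin{equation}
Y(q)=F(0)-\int_{1/2}\pi\cot(\pi\nu)F(\nu)q^{-\nu}.
\label{Y}
\end{equation}
The recurrence and the periodicity of the cotangent give
\begin{align*}
(1-\hat K)Y&=-F(1)+q\int_{3/2}\pi\cot(\pi\nu)F(\nu)q^{-\nu}\\
&=q\,[F(0)-Y],
\end{align*}
where the residue at $\nu=1$ cancels $-F(1)$. Hence $Y$ solves
Eq.~(\ref{STM}) with $\alpha=\epsilon=0$ and $\sigma=F(0)$. At large $q$
it equals $F(0)+F(1)/q+O(q^{-3/2})$. For $u=U-\zeta Y$,
Eq.~(\ref{phi}) gives at small $r$
\begin{equation*}
\varphi\propto\frac1r-\frac1{a_c}
-\frac{\beta}{R^*}\Big(\ln\frac{r}{R^*}+{\rm const}\Big),
\end{equation*}
with $\beta=4g/(\sqrt3\pi)$ and $a_c=\zeta R^*/\beta$. The constant does
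not depend on $\zeta$. The length $a_c$ is the analogue of a
Coulomb-modified scattering length. Matching at $r\sim r_0$ shows that
$1/a_c-1/a_{\rm ad}$ is of order $\ln(R^*/r_0)/R^*$.

At small $q$ we move the contour in Eq.~(\ref{Y}) to the left. The
residue at $\nu=0$ cancels $F(0)$. The poles at $\mp is_0$ multiply the
terms $q^{\pm is_0}$ of $U$ by $1\pm i\pi\zeta\coth\pi s_0$. Up to
normalization this amounts to replacing $R^*$ by $R^*e^{\theta/s_0}$,
with $\tan\theta=\pi\zeta\coth\pi s_0$. The long-range problem depends
on the inner region only through these two terms. At large $n$ we
therefore have
\begin{equation}
\tan\!\Big[s_0\ln\Big(-\frac{\alpha_n\tilde a_n}{R^*}\Big)\Big]
=\frac{4g\coth\pi s_0}{\sqrt3}\,\frac{a_c}{R^*}
\label{exact}
\end{equation}
for arbitrary complex $a_c$. Expanding in $a_c/R^*$ reproduces $C$
without the use of Eq.~(\ref{refl}).

Our three-body formulas are closest to those of Wang, D'Incao and
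Esry~\cite{WDE}. In a spinless model they introduced a complex
short-range length and found $\eta\propto1/R^*$, with matching radii
fitted to numerical rates. Equations~(\ref{eta}) and~(\ref{exact})
contain no fitted constants, and they identify this length with a
separately measurable one. The effect of $a_{\rm bg}$ was studied
numerically in Refs.~\cite{Pricoupenko,Langmack}. Griesshammer and van
Kolck~\cite{GvK} asked whether the shape-parameter correction, our
$\epsilon$ term, needs a three-body force for its renormalization.
Equation~(\ref{CD}) shows that its first-order effect on $\tilde a_n$ is
finite, although $a_{\rm ad}$ enters at the same order.

The inversion $q\to\alpha/q$ relates the equation for $U$ to the
zero-energy problem with $R^*=0$ and $a<0$, solved in Ref.~\cite{MGE}.
Under this map $Y$ corresponds to the three-atom scattering solution. In
that different setting Z.~Wang~\cite{ZWang} evaluated the two ratios of
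integrals that give $C$ and $D$. His closed form for the first agrees
with Eq.~(\ref{C}), and his value for the second is $2.46696$. What is
new here is their role as the response of the three-body parameter to
short-range forces, and the nuclear-spin law that follows.

\begin{table}[t]
\begin{center}
\begin{tabular}{|l|c|c|c|c|}
\hline
resonance & $B_0$ (G) & strength ($a_0$\,G) & $N$ & $p$\\
\hline
$m_F=1$ & $742.2$ & $3488$ & $3$ & $1$\\
\hline
$m_F=0$, wide & $898.4$ & $4031$ & $4$ & $0.92$\\
\hline
$m_F=0$, narrow & $849.7$ & $335$ & $4$ & $0.08$\\
\hline
\end{tabular}
\caption{\label{Li}Pole strengths of $a(B)$ in $^7$Li, which are
proportional to $1/R^*$ ($a_0$ is the Bohr radius). They are the
magnitudes of the residues of the product formula of
Ref.~\cite{Gross10}, with the parameters tabulated there.}
\end{center}
\end{table}

Table~\ref{Li} compares the spin part of the theory with $^7$Li. The
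summed strength in $m_F=0$ is $1.25$ times that in $m_F=1$, close to the
predicted $4/3$. Both wide resonances are dominated by $\phi_0$. They
thus probe essentially the same three-body sector, in line with the
short-range independence inferred in Ref.~\cite{Gross10}. However, their
$R^*\approx50a_0$ is less than twice the van der Waals length, and
$Da_{\rm bg}$ is as large as $R^*$. Equation~(\ref{main}) is not
quantitative there, and we do not claim to derive the measured
$a_-\approx-265a_0$. The narrow $m_F=0$ resonance has a ten times larger
$R^*$ and would measure mainly $b_1$. A direct test of the scaling with
$N$ needs a level whose high-field resonances are narrow in several
sublevels. For such a level, if it is isolated, nuclear-spin-independent
forces imply unequal Efimov positions and widths but equal products
$\eta|a_-|$.

\end{document}
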